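\documentclass{iopart}
\newtheorem{theorem}{Theorem}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill\rule{1.2ex}{1.2ex}\medskip}

\begin{document}

\title{Optimization potential of highway networks: exact results for local and global control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Detector data suggest that most bottlenecks of a highway network are ramps, so that metering a few of them should reduce travel times. Here we determine when this is optimal, for networks of arbitrary topology and time-dependent demand, without modelling the interior of a jam. A test on vehicle counts separates ramp bottlenecks from topological ones. If the latter are absent, local metering is optimal among all controls. In general, we compare a controller with the best conceivable control of the network whose capacities are divided by $\lambda$. For every $\lambda>1$, global ramp metering without any forecast avoids all jams and has a delay within a constant factor of this benchmark. Local metering does so when $\lambda$ exceeds an explicit index $\sigma$ of the intersections. This threshold is exact in networks with unique routes. In every network, a local controller can be optimal among jam-free controls for all demands if and only if $\sigma=1$.
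\end{abstract}

\section{Introduction}

The operator of a congested highway network has to decide where control devices should be placed and whether they must be coordinated. Knospe, Santen, Schadschneider and Schreckenberg (Knospe, 2002) approached these questions with data from about $3500$ inductive loops in North Rhine-Westphalia. They found that jams rarely branch at intersections, inferred that most bottlenecks are ramps, and expected metering at a few places to be effective. The size of the gain, and whether local devices can realize all of it, remained open. Later empirical methods rank bottlenecks (Chen, 2004) and estimate the gain from metering on a single highway (Kwon, 2006).

Theoretical studies have answered parts of the problem. Optimal stationary metering rates follow from a linear program (Coogan, 2015). The time-dependent problem becomes convex if the demand is known in advance and the mainline flows (Como, 2016), or at least the merges (Schmitt, 2018), can be controlled. With mainline control, decentralized optimal laws are known for certain networks (Jafari, 2018).

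Less is known when only the ramps are controlled and no forecast is available. On a single highway, priority for the mainline was proposed as optimal in (Zhang, 2004) and shown to be so for a road with one exit in (Kelly, 2010). The result closest to ours is (Schmitt, 2017), which gives sufficient conditions for the optimality of a local rule on a single highway with off-ramps. It excludes a capacity drop and gives no a priori guarantee when the conditions fail. For networks, the microscopic policy of (Pooladsanj, 2023) is proved to maximize the throughput if there is no merge junction.

In this study we treat the total travel time in networks with arbitrary merges, diverges and cycles. We first turn the classification of (Knospe, 2002) into an exact criterion, which also yields the gain (Theorem~1). The main results concern the remaining case, in which topological bottlenecks may occur. They give a delay guarantee for global metering in every network (Theorem~2) and identify the loss caused by local metering (Theorem~3). Comparing with a slightly weaker system that has foresight is an idea from scheduling theory (Kalyanasundaram, 2000), where it has been applied to instantaneous packing constraints (Im, 2018). On highways, a release instead uses capacity at many later times. Our results are analytical, and no new measurements are reported.

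\section{Network model}

The network consists of finitely many directed sections $e$, each with a capacity $C_e>0$ per time step and a free travel time of $\tau_e\geq1$ steps. Time is discrete, vehicle numbers are real, and all counts vanish for $t\leq0$. Every section begins with an on-ramp of unlimited storage. Entrances at the boundary of the network also count as ramps.

Up to step $t$, let $D_e(t)$ vehicles have arrived at ramp $e$ and $R_e(t)$ have been released from it. Let $X_e(t)$ have entered section $e$ and $Y_e(t)$ have left it. Increments are written in lower case, e.g.\ $d_e(t)=D_e(t)-D_e(t-1)$. The demand $d\geq0$ is arbitrary, but ends after finitely many steps. The ramp queue is $q_e=D_e-R_e$.

Of the first $y$ vehicles leaving $e$, a number $\Phi_{ek}(y)$ continue to section $k\neq e$, and $\Phi_{e0}(y)$ leave the network. These functions are nonnegative and nondecreasing, sum to $y$, and do not depend on the control. An {\it evolution} is a choice of nondecreasing counts $R_e\leq D_e$ and $Y_e$ such that
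\begin{equation}
X_e(t)=R_e(t)+M_e(t),\qquad M_e(t)=\sum_k\Phi_{ke}(Y_k(t)),
\end{equation}
\begin{equation}
Y_e(t)\leq X_e(t-\tau_e),\qquad x_e(t)\leq C_e .
\label{limits}
\end{equation}
Thus $m_e$ is the mainline flow into $e$. These conditions allow a capacity drop, synchronized traffic, wide jams and blocked off-ramps. They also allow any control by speed limits or mainline signals, with or without foresight. The number of vehicles in the system, ramps included, is
\begin{equation}
N(t)=\sum_e\left[D_e(t)-\Phi_{e0}(Y_e(t))\right],
\label{number}
\end{equation}
and the total travel time is $\sum_tN(t)$.

An evolution is {\it jam-free} if $Y_e(t)=X_e(t-\tau_e)$ throughout. Our only further assumption on the dynamics is that free flow persists as long as no section is offered more than its capacity. A jam-free evolution can then be realized by ramp metering alone.

In Sections 4 and 5 the turning fractions are constant, $\Phi_{ek}(y)=p_{ek}y$, and every vehicle eventually exits, so that $P=(p_{ek})$ has spectral radius below one. Vectors are rows, and $|y|=\sum_ey_e$. A {\it route} $e_0,\ldots,e_n$ has weight $p_{e_0e_1}\cdots p_{e_{n-1}e_n}>0$ and duration $\tau_{e_0}+\cdots+\tau_{e_{n-1}}$. Let $G_{ae}(u)\leq1$ be the total weight of the routes from $a$ to $e$ of duration $u$. Then $G(0)=I$ and $\Gamma=\sum_uG(u)=(I-P)^{-1}$. In a jam-free evolution
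\begin{equation}
x_e(t)=r_e(t)+\sum_kp_{ke}x_k(t-\tau_k)=\sum_a\sum_{s\leq t}r_a(s)G_{ae}(t-s).
\label{linear}
\end{equation}
The {\it delay} $W$ is the total travel time minus the free travel time $\sum_{a,e}D_a(\infty)\Gamma_{ae}\tau_e$. For a jam-free evolution, $W=\sum_t|q(t)|$.

\section{Bottleneck identification}

We compare the network with a fictitious one in which vehicles can wait at the entrance of any section without obstructing anybody. Its counts obey
\begin{equation}
X^*_e(t)=\min\{X^*_e(t-1)+C_e,\;D_e(t)+M^*_e(t)\},
\label{ref}
\end{equation}
where $M^*_e(t)=\sum_k\Phi_{ke}(X^*_k(t-\tau_k))$. We call this the {\it reference flow}. By induction, $X^*$ is nondecreasing. Its queues are $q^*=D+M^*-X^*\geq0$, and $N^*$ is given by (\ref{number}) with $Y_e(t)=X^*_e(t-\tau_e)$.

We call $e$ a {\it bottleneck} if $q^*_e(t)>0$ for some $t$. It is {\it topological} if the mainline alone overloads it, i.e., $m_e^*(t)>C_e$ for some $t$. Otherwise it is a {\it ramp bottleneck}.

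The control we need is the classical demand--capacity rule (see Papageorgiou, 2002), with set points $c_e$:
\begin{equation}
r_e(t)=\min\{q_e(t-1)+d_e(t),\;c_e-m_e(t)\}.
\label{rule}
\end{equation}
Part (a) below is the familiar extremal property of fluid queueing networks (Chen, 1991). A related monotonicity argument is used for a single highway in (Schmitt, 2017).

\begin{theorem}
(a) Every evolution satisfies $N(t)\geq N^*(t)$ for all $t$.

(b) If there is no topological bottleneck, rule (\ref{rule}) with $c=C$ is jam-free and gives $N=N^*$. It holds vehicles exactly at the ramp bottlenecks.

(c) Let all $\Phi_{e0}$ be strictly increasing. If some evolution has $N=N^*$, then there is no topological bottleneck, and its ramp queues equal $q^*$.
\end{theorem}

\pf (a) Suppose that $X\leq X^*$ before step $t$. By (\ref{limits}), $Y_k(t)\leq X^*_k(t-\tau_k)$, and hence $M(t)\leq M^*(t)$. Thus $X_e(t)$ is bounded by both terms in (\ref{ref}). By induction $X\leq X^*$ at all times, and (\ref{number}) gives the claim.

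(b) Put $R=X^*-M^*\leq D$ and $Y_e(t)=X^*_e(t-\tau_e)$. By (\ref{ref}),
\[
r_e(t)=\min\{C_e-m^*_e(t),\;q^*_e(t-1)+d_e(t)\}\geq0 .
\]
This is a jam-free evolution with queues $q^*$, and it obeys (\ref{rule}).

(c) We have $Y_e(t)\leq X_e(t-\tau_e)\leq X^*_e(t-\tau_e)$, and $N=N^*$ forces equality. Therefore $X=X^*$, $M=M^*$ and $q=q^*$. Moreover, $m^*_e=x_e-r_e\leq C_e$. \eop

For a recorded day, no control can therefore save more travel time than
\begin{equation}
\Pi=\sum_{t,e}\left[\Phi_{e0}(X^*_e(t-\tau_e))-\Phi_{e0}(Y_e(t))\right],
\label{potential}
\end{equation}
and in case (b) local metering saves exactly $\Pi$. Given $C$ and $\tau$, this potential is computed from the arrival and turning counts in one pass. If the record ends with an empty system, induction in (\ref{ref}) gives $X^*(t)\leq X(\infty)$, so the functions $\Phi$ are needed only where they were measured. If arrivals are not recorded, using $R$ for $D$ gives a lower bound on $\Pi$, since $X^*$ increases with $D$.

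A map of the jams cannot replace this test, because jams may hide bottlenecks further downstream. Consider two highways, each carrying $7$ vehicles per step and joined by a ramp with demand $5$ at a section of capacity $10$. After breakdown, let each of these sections pass $8$. Suppose that $90\%$ of both flows continue into a common section of capacity $16$. This section receives $14.4$, so one observes two jams at ramps and none at the intersection. The reference flow, however, offers it $18$. Restoring the full capacity at both ramps would jam the intersection.

\section{Global control}

At a topological bottleneck, vehicles have to be held at ramps further upstream, before it is known which other vehicles they will meet. By a {\it controller} we mean a deterministic rule that chooses $r(t)$ from the network parameters and the demand up to step $t$, and that is jam-free for every demand.

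Let $W^*(C)=\sum_t|q^*(t)|$ be the delay of the reference flow for capacities $C$. By Theorem~1(a) it bounds the delay of every evolution from below. We call a controller {\it $\lambda$-efficient} if there is a constant $K$ such that
\begin{equation}
W\leq K\,W^*(C/\lambda)\qquad\mbox{for every demand.}
\label{efficient}
\end{equation}
There is no additive term, and $K$ may not depend on the size or the duration of the demand.

\begin{theorem}
Every network has a $\lambda$-efficient controller for every $\lambda>1$. With $1/\lambda=1-3\delta$, one can take $K=O(\delta^{-4}\ln^2(1/\delta))$.
\end{theorem}

Here and below, the constants in $O(\cdot)$ depend only on the network. The controller alternates between immediate release and batches. Batches are a standard way of keeping queues bounded (Armony, 2003; Pooladsanj, 2023). To obtain (\ref{efficient}), we charge the number and the lengths of the batches to delay that the reference flow suffers as well.

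\medskip
\pf {\it Preliminaries.} For $y\geq0$ put $\|y\|=\max_e(y\Gamma)_e/C_e$. This function is monotone, homogeneous and subadditive, and $\alpha|y|\leq\|y\|\leq\beta|y|$ with positive network constants $\alpha,\beta$. By (\ref{linear}), releasing at most $y$ per step produces flows of at most $\|y\|C$. Since $G(u)$ decays exponentially and $\delta<1/3$, there is a positive integer $H=O(\ln(1/\delta))$ with
\begin{equation}
\sum_aC_a\sum_{u>H}G_{ae}(u)\leq\delta C_e\qquad\mbox{for all }e.
\label{tail}
\end{equation}

In this proof, stars refer to the capacities $(1-3\delta)C$. The flow $x^*$ satisfies (\ref{linear}) with the possibly negative releases $d(t)+q^*(t-1)-q^*(t)$. Hence
\begin{equation}
\sum_{a,\,s\leq v}d_a(s)G_{ae}(v-s)\leq(1-3\delta)C_e+\sum_{a,\,s\leq v}q^*_a(s)G_{ae}(v-s).
\label{short}
\end{equation}
Next, sum the first equality of (\ref{linear}) for $x^*$ over the steps $s+1,\ldots,t$, and put $z=X^*(t)-X^*(s)$. Since $X^*_k(t-\tau_k)-X^*_k(s-\tau_k)\geq z_k-\tau_kC_k$, we find
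\[
D(t)-D(s)\leq z(I-P)+\gamma+q^*(t),\qquad\gamma_e=\sum_kp_{ke}\tau_kC_k .
\]
Multiplication by $\Gamma\geq0$ gives, with $h=\|\gamma\|$,
\begin{equation}
\|D(t)-D(s)\|\leq(1-3\delta)(t-s)+h+\beta|q^*(t)|.
\label{long}
\end{equation}

{\it The controller.} Round $n$ starts at step $s_{n-1}+1$ with a stock $S_n$ of waiting vehicles, where $s_0=0$ and $S_1=0$. Write $\xi_n=\|S_n\|$.

The round begins with an {\it open phase}. New arrivals are released at once. In addition, the stock is released at the rate $\delta S_n/\xi_n$ until none is left. The phase ends just before the first step $t=t_n$ at which
\begin{equation}
\sum_a\sum_{s=s_{n-1}+1}^{t}d_a(s)G_{ae}(v-s)>(1-2\delta)C_e
\label{trigger}
\end{equation}
for some $e$ and some $v\geq t$. If there is no such step, the phase lasts forever.

At $t_n$ a {\it batch phase} begins. The batch $B_n$ consists of the remaining stock and $d(t_n)$. All ramps are closed for $H$ steps. The batch is then released in $L_n=\lceil\|B_n\|/(1-\delta)\rceil$ equal portions, one per step, after which the ramps are closed for another $H$ steps. This phase has length $\ell_n=L_n+2H$ and ends at $s_n=t_n+\ell_n-1$. The next stock is $S_{n+1}=D(s_n)-D(t_n)$.

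{\it Absence of jams.} The releases of any one phase produce flows of at most $(1-\delta)C$. In particular, $r\leq C$. Releases of different phases are more than $H$ steps apart, so those in the steps $t-H,\ldots,t$ belong to a single phase. By (\ref{tail}), all older releases contribute at most $\delta C$ at step $t$. Thus $x(t)\leq C$.

{\it Number of batches.} At $t_n$, condition (\ref{trigger}) holds for some pair $(e_n,v_n)$ with $v_n\leq t_n+H$. Indeed, if $d_a(t_n)>C_a$ for some $a$, we take $(a,t_n)$. Otherwise all arrivals in (\ref{trigger}) satisfy $d\leq C$, and (\ref{tail}) excludes $v>t_n+H$. As $t_{n+1}>t_n+H$, the $v_n$ are distinct. Comparison with (\ref{short}) gives
\[
\delta<\sum_{a,\,s\leq v_n}q^*_a(s)G_{ae_n}(v_n-s)/C_{e_n}.
\]
Summing over $n$, we see that the number $\nu$ of batches satisfies
\begin{equation}
\nu\delta\leq\sum_{a,s}q^*_a(s)\sum_e\Gamma_{ae}/C_e=O(W^*).
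\label{count}
\end{equation}

{\it Lengths of the batches.} Let $Z_n$ be the sum of $|q^*(t)|$ over round $n$, so that $\sum_nZ_n=W^*$. We use the fact that $0<y\leq A+B/y$, with $A,B\geq0$, implies $y\leq A+\sqrt B$.

Let $\xi_n>0$. Round $n$ releases the whole stock in portions of norm at most one, so it lasts at least $\xi_n$ steps. At one of its first $\lceil\delta\xi_n\rceil$ steps, therefore, $|q^*|\leq Z_n/(\delta\xi_n)$. Applying (\ref{long}) between $t_{n-1}$ and that step gives
\[
\xi_n\leq(1-3\delta)\ell_{n-1}+\delta\xi_n+h+\frac{\beta Z_n}{\delta\xi_n}.
\]
Consequently,
\begin{equation}
\xi_n\leq\frac{1-3\delta}{1-\delta}\,\ell_{n-1}+O\left(1+\sqrt{Z_n/\delta}\right).
\label{stock}
\end{equation}
With $\ell_0=0$, this holds trivially also when $\xi_n=0$.

Similarly, let $\eta_n=\|d(t_n)\|$, which is positive by the choice of $t_n$. Since $L_n\geq\eta_n$, one of the first $\lceil\eta_n/2\rceil$ steps of the batch phase has $|q^*|\leq2Z_n/\eta_n$. Applying (\ref{long}) between $t_n-1$ and that step gives $\eta_n\leq\eta_n/2+1+h+2\beta Z_n/\eta_n$. Hence $\eta_n=O(1+\sqrt{Z_n})$.

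Now $\|B_n\|\leq\xi_n+\eta_n$ and $1-3\delta\leq(1-\delta)^3$, so that
\[
\ell_n\leq(1-\delta)\ell_{n-1}+O\left(H+\sqrt{Z_n/\delta}\right).
\]
The triangle inequality for the Euclidean norm of $(\ell_1,\ldots,\ell_\nu)$, together with (\ref{count}), yields
\begin{equation}
\sum_n\ell_n^2\leq\delta^{-2}\,O(\nu H^2+W^*/\delta)=O(H^2W^*/\delta^3).
\label{squares}
\end{equation}
By (\ref{stock}), the same bound holds for $\sum_{n=2}^{\nu+1}\xi_n^2$.

{\it Delay.} In an open phase only the stock waits, for at most $\xi_n/\delta$ steps. This contributes at most $\xi_n^2/(\alpha\delta)$ to $W$. A batch phase contributes at most $\ell_n(|B_n|+|S_{n+1}|)\leq\ell_n(\ell_n+\xi_{n+1})/\alpha$. Summation gives $W=O(H^2W^*/\delta^4)$. \eop

The condition $\lambda>1$ cannot be dropped. Let two sections of capacity $2\lambda$ feed entirely into a final section of capacity $3\lambda$, with all $\tau_e=1$ and $1\leq\lambda<4/3$. At step 1, two vehicles arrive at each upstream ramp. Any controller leaves at least $(4-3\lambda)/2$ at one of them. Let two vehicles per step continue to arrive at that ramp for a long time. Its queue then shrinks by at most $2(\lambda-1)$ per step.

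With foresight and the capacities $2,2,3$, it suffices to hold one vehicle for one step at the other ramp, so $W^*(C/\lambda)\leq1$. Therefore
\[
K\geq\frac{(4-3\lambda)^2}{16(\lambda-1)},
\]
and no finite $K$ exists at $\lambda=1$.

\section{Local control}

A controller is {\it local} if $r_e(t)$ depends on the traffic only through $d_e(s)$ and $m_e(s)$ for $s\leq t$. It may have unlimited memory and know all parameters of the network.

The largest number of vehicles that can enter section $a$ in one step, in an otherwise empty network, without causing a jam anywhere is
\begin{equation}
U_a=\min_{e,u}\frac{C_e}{G_{ae}(u)}\leq C_a ,
\end{equation}
where vanishing denominators are omitted. In any jam-free evolution, induction on $u$ in (\ref{linear}) gives $x_e(t+u)\geq x_a(t)G_{ae}(u)$. Thus
\begin{equation}
x_a(t)\leq U_a\qquad\mbox{in every jam-free evolution.}
\label{usable}
\end{equation}

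Next, let $V$ be the least solution of the first equation below, and define the index $\sigma$ by the second:
\begin{equation}
V_e=\max\Big\{U_e,\;\sum_kp_{ke}V_k\Big\},\qquad\sigma=\max_e\frac{V_e}{U_e}.
\label{index}
\end{equation}
This is the Snell envelope of optimal stopping theory. It is obtained by iterating from $V=U$, since the iterates increase and are bounded by $U\Gamma$. We have $\sigma=1$ exactly if the network is {\it balanced}, i.e.,
\begin{equation}
\sum_kp_{ke}U_k\leq U_e\qquad\mbox{for all }e.
\label{balance}
\end{equation}
From $G_{kj}(u+\tau_k)\geq p_{ke}G_{ej}(u)$ we get $p_{ke}U_k\leq U_e$. Balance can therefore fail only where highways merge. Single highways, rings and branching trees are balanced, whatever lane drops they contain.

For the lower bound, we call a set $F$ of sections a {\it fan} of $e$ if each $a\in F$ has a unique fastest route to $e$, and this route contains no other member of $F$. Denote its weight by $w_a$ and its duration by $\theta_a$. Let $\sigma_-$ be the maximum of $\sum_{a\in F}w_aU_a/U_e$ over all sections and their fans. The fan $\{e\}$ shows that $\sigma_-\geq1$.

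\begin{theorem}
(a) Rule (\ref{rule}) with $c=V/\sigma$ is a local controller. At every time, its $N(t)$ is at most that of any jam-free evolution for the capacities $C/\sigma$. It is $\lambda$-efficient for every $\lambda>\sigma$.

(b) If $\lambda<\sigma_-$, every local controller delays some demand that the capacities $C/\lambda$ could carry without any jam or waiting. In particular, no local controller is $\lambda$-efficient.

(c) We have $\sigma_-\leq\sigma$, and $\sigma_->1$ whenever $\sigma>1$. If there is at most one route between any two sections, then $\sigma_-=\sigma$.
\end{theorem}

\pf (a) By (\ref{index}), $cP\leq c$ and $U/\sigma\leq c\leq U\leq C$. The reference flow for the capacities $c$ thus has $m^*\leq cP\leq c$, whatever the demand. By Theorem~1, rule (\ref{rule}) is jam-free for $c$, and hence for $C$, and minimizes $N(t)$ among all evolutions for $c$. By (\ref{usable}), a jam-free evolution for $C/\sigma$ has $x\leq U/\sigma\leq c$, so it is one of these evolutions.

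For $\lambda>\sigma$, apply Theorem~2 to the capacities $C/\sigma$ and the factor $\lambda/\sigma$. It provides a jam-free evolution for $C/\sigma$ with delay at most $KW^*(C/\lambda)$. The local rule is at least as good.

(b) Choose a fan with $\sum_{a\in F}w_aU_a>\lambda U_e$ and a time $T>\max_a\theta_a$. For $a\in F$, consider a demand that consists only of $U_a/\lambda$ vehicles arriving at ramp $a$ at step $T-\theta_a$. By the definition of $U_a$, their immediate release is jam-free for $C/\lambda$. Suppose that the controller delays none of these demands.

Now apply all of them together. Let $a,b\in F$ be distinct. A route from $b$ to $e$ through $a$ is strictly slower than the fastest one, so every route from $b$ to $a$ takes more than $\theta_b-\theta_a$ steps. Vehicles from $b$ therefore cannot reach $a$ by step $T-\theta_a$. Up to that step, ramp $a$ observes the same as when it was the only ramp with demand, and it releases all its vehicles at once. By (\ref{linear}),
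\[
x_e(T)\geq\sum_{a\in F}w_aU_a/\lambda>U_e ,
\]
which contradicts (\ref{usable}).

(c) Parts (a) and (b) imply $\sigma_-\leq\sigma$. The immediate predecessors $k$ of $e$ form a fan, since any indirect route from $k$ takes longer than $\tau_k$. Hence $\sigma_->1$ if (\ref{balance}) fails.

Finally, let routes be unique, and choose $e$ with $V_e=\sigma U_e$. The sections upstream of $e$ form a finite tree. Starting from $V_e$, repeatedly replace $V_a$ by $\sum_kp_{ka}V_k$ wherever $V_a>U_a$. The sections at which this process stops have $V_a=U_a$, and none lies on the route of another. They form a fan with $\sum_aw_aU_a=V_e$. \eop

Part (a) for $\sigma=1$ and part (b) for $\lambda=1$ give a dichotomy that holds for every network. {\it If the network is balanced, one local rule minimizes the travel time among all jam-free evolutions, for every demand. Otherwise no local controller stays within any constant factor of their minimal delay.}

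The failure is not confined to short bursts. Let routes be unique and $\lambda<\sigma$, and feed each ramp of a maximizing fan with $U_a/\lambda$ vehicles per step for $T$ steps. None of these ramps sees mainline traffic, so each acts as if it were fed alone. By (\ref{usable}), $\sum_aw_aR_a(T-\theta_a)\leq U_eT$, and therefore
\[
\sum_{a\in F}w_aq_a(T)\geq(\sigma/\lambda-1)U_eT-O(1).
\]
Some ramp thus builds a queue proportional to $T$ even when it is the only source of traffic and no waiting is needed.

As an illustration, let two sections pass a fraction $p>1/2$ of their flows into a third, all of equal capacity. Then $\sigma=2p$. A binary tree of $j$ such merges in succession has $\sigma=(2p)^j$. The capacity factor required by local control can thus be arbitrarily large, whereas any factor above one suffices for global control.

\section{Conclusion}

The expectation of (Knospe, 2002), that metering at ramp bottlenecks improves a network, holds in a strong form if the reference flow shows no topological bottleneck. Local metering then saves exactly the potential (\ref{potential}), and neither coordination, forecasts nor mainline control can save more. This condition has to be checked on the counts, since the absence of jams at intersections does not imply it.

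The question of local versus global management is decided by the merges. In a balanced network, local devices are as good as any jam-free control. In an unbalanced network they need a capacity reserve, given by a factor between $\sigma_->1$ and $\sigma$. Global ramp metering needs only an arbitrarily small reserve in any network.

These statements rest on unlimited ramp storage and release rates, on turning decisions that the control does not change, and on free flow being sustainable up to the capacities used. The lower bound of Theorem~3 also uses that every section can receive demand. The exact threshold for local control in unbalanced networks with alternative routes remains open, as does the best constant in Theorem~2. Evaluating $\Pi$ and $\sigma$ for North Rhine-Westphalia requires the detector counts and has not been attempted here.

\section*{References}
\begin{description}

\item[Armony, M.,] and N.~Bambos. (2003). ``Queueing Dynamics and Maximal Throughput Scheduling in Switched Processing Systems.'' {\em Queueing Systems} 44, 209--252.

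\item[Chen, C.,] A.~Skabardonis, and P.~Varaiya. (2004). ``Systematic Identification of Freeway Bottlenecks.'' {\em Transportation Research Record} 1867, 46--52.

\item[Chen, H.,] and A.~Mandelbaum. (1991). ``Discrete Flow Networks: Bottleneck Analysis and Fluid Approximations.'' {\em Mathematics of Operations Research} 16, 408--446.

\item[Como, G.,] E.~Lovisari, and K.~Savla. (2016). ``Convexity and Robustness of Dynamic Traffic Assignment and Freeway Network Control.'' {\em Transportation Research B} 91; arXiv:1509.06189.

\item[Coogan, S.,] and M.~Arcak. (2015). ``A Compartmental Model for Traffic Networks and its Dynamical Behavior.'' {\em IEEE Transactions on Automatic Control} 60; arXiv:1409.6354.

\item[Im, S.,] J.~Kulkarni, and K.~Munagala. (2018). ``Competitive Algorithms from Competitive Equilibria: Non-Clairvoyant Scheduling under Polyhedral Constraints.'' {\em Journal of the ACM} 65.

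\item[Jafari, S.,] and K.~Savla. (2018). ``A Decentralized Optimal Feedback Flow Control Approach for Transport Networks.'' arXiv:1805.11271.

\item[Kalyanasundaram, B.,] and K.~Pruhs. (2000). ``Speed is as Powerful as Clairvoyance.'' {\em Journal of the ACM} 47, 617--643.

\item[Kelly, F.~P.,] and R.~J.~Williams. (2010). ``Heavy Traffic on a Controlled Motorway.'' arXiv:1002.4591.

\item[Knospe, W.,] L.~Santen, A.~Schadschneider, and M.~Schreckenberg. (2002). ``Optimization Potential of a Real Highway Network: an Empirical Study.'' arXiv:cond-mat/0204252.

\item[Kwon, J.,] M.~Mauch, and P.~Varaiya. (2006). ``Components of Congestion: Delay from Incidents, Special Events, Lane Closures, Weather, Potential Ramp Metering Gain, and Excess Demand.'' {\em Transportation Research Record} 1959, 84--91.

\item[Papageorgiou, M.,] and A.~Kotsialos. (2002). ``Freeway Ramp Metering: An Overview.'' {\em IEEE Transactions on Intelligent Transportation Systems} 3, 271--281.

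\item[Pooladsanj, M.,] K.~Savla, and P.~A.~Ioannou. (2023). ``Throughput of Freeway Networks under Ramp Metering Subject to Vehicle Safety Constraints.'' arXiv:2303.06569.

\item[Schmitt, M.,] C.~Ramesh, and J.~Lygeros. (2017). ``Sufficient Optimality Conditions for Distributed, Non-Predictive Ramp Metering in the Monotonic Cell Transmission Model.'' {\em Transportation Research B} 105; arXiv:1611.06766.

\item[Schmitt, M.,] and J.~Lygeros. (2018). ``An Exact Convex Relaxation of the Freeway Network Control Problem with Controlled Merging Junctions.'' {\em Transportation Research B} 114; arXiv:1710.09216.

\item[Zhang, L.,] and D.~Levinson. (2004). ``Optimal Freeway Ramp Control without Origin--Destination Information.'' {\em Transportation Research B} 38, 869--887.

\end{description}

\end{document}
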